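\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\SEnd}{\operatorname{SEnd}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Contractible rays and equivariant MMP]
{A short proof of the finiteness of contractible rays on a projective variety admitting an int-amplified endomorphism}
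\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be a polarized, or just int-amplified, endomorphism of a projective variety $X$.
Meng and Zhang proved that the contractible extremal rays of $X$ are finite in number and, for $\Q$-factorial normal $X$, that each finite run of the minimal model program is respected by a finite-index submonoid of the surjective endomorphisms.

We give a short proof of this theorem in its full generality.
The main step is that the trace of $f$ lowers the degree of the equations of a closed union of fibres of $f$, as long as this degree is large.
It needs no ramification theory, no induction on dimension and no vanishing theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic zero.
Let $X$ be a projective variety and $\SEnd(X)$ the monoid of its surjective endomorphisms.
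An element $f\in\SEnd(X)$ is {\it int-amplified} if there is an ample Cartier divisor $L$ with $f^*L-L$ ample.
This includes the {\it polarized} case, where $f^*L\sim qL$ with $L$ ample and $q\ge 2$.

We follow the conventions of \cite{MZ20}.
A step of MMP (= {\it minimal model program}) is the divisorial contraction, Fano contraction or flip attached to a $K_X$-negative extremal ray of a log canonical (lc) projective variety $X$; see \cite{KM}.
A submonoid has {\it finite index} if it is reached from the whole monoid by passing, finitely many times, to the kernel of a homomorphism into a finite group.

Our purpose is to give a simple proof of the main theorem of Meng and Zhang \cite[Theorem 1.1]{MZ20}, on which their structure results for $\SEnd(X)$ are based.

\begin{theorem}\label{thm-main}(cf.~Theorems \ref{thm-rays} and \ref{thm-mmp})
Suppose that a projective variety $X$ has a polarized or int-amplified endomorphism. Then the following hold.
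\begin{itemize}
\item[(1)]
The set of contractible extremal rays of $X$ (cf.~Definition \ref{def-contr}) is finite.
Here $X$ may be non-normal or non-$\Q$-Gorenstein, and the rays need not be $K_X$-negative.
\item[(2)]
If $X$ is normal and $\Q$-factorial, then for each finite sequence $X=X_1\dashrightarrow\cdots\dashrightarrow X_r$ of steps of MMP there is a finite-index submonoid $G\le\SEnd(X)$ for which the sequence is $G$-equivariant (cf.~Definition \ref{def-equiv}).
\end{itemize}
\end{theorem}

Here is the idea, for $X$ normal and $f$ int-amplified.
Call a closed subset $A$ {\it saturated} if it is a union of fibres of $f^i$ for every $i$.
There is a constant $N$ such that, if $A$ is saturated and cut out by equations of degree $d+1>N$, then $f(A)$ is cut out in degree $d$ (Lemma \ref{lem-degree}).
So some iterate of $f$ turns any finite chain of saturated sets into a chain of subspaces of the fixed vector space $H^0(X,NL)$.
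Hence there are only finitely many saturated sets (Proposition \ref{prop-finite}).
The exceptional loci of all contractions are among them, and (1) follows because each contractible ray gives a linear factor of one fixed polynomial.
Finally, $\SEnd(X)$ permutes these finitely many rays, which leads to (2).

\begin{remark}
$ $
\begin{itemize}
\item[(1)]
In the proof of Theorem \ref{thm-main} (1), the characteristic matters only when we divide by $\deg f$.
So this part holds whenever $\deg f$ is invertible in $k$.
\item[(2)]
No earlier result on endomorphisms is assumed.
Beyond textbook facts, the only input is the contraction theorem, which is already needed to define the MMP.
\end{itemize}
\end{remark}

\par \vskip 1pc
{\bf Comparison with earlier papers.}
The proof in \cite{MZ20} has four stages.
\begin{itemize}
\item[(a)]
A saturated set $A$ is {\it totally periodic}, i.e., $f^{-s}(A)=A$ for some $s>0$.
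This is taken from \cite[Lemma 6.1]{MZ18} and \cite[Lemma 8.1]{Meng}.
\item[(b)]
The totally periodic closed subsets are finite in number \cite[Proposition 3.6]{MZ20}.
The proof is an induction on dimension using (a), purity of branch loci and a growth estimate for intersection numbers.
Over $\mathbb{C}$, the result goes back to Dinh and Sibony \cite[Section 3.4]{DS}; see also \cite{Dinh}.
\item[(c)]
The rays with a given exceptional locus are counted, and then their $\SEnd(X)$-orbits are shown to be finite \cite[Lemmas 4.3 and 4.4, Theorem 4.5]{MZ20}.
\item[(d)]
This is combined with the equivariant MMP for a single endomorphism \cite[Theorem 8.2]{Meng} and with \cite[Lemma 3.6]{Zh} on flips.
\end{itemize}

The closest later work that we know of is by Chang and Luo \cite{CL}.
For smooth $X$ they reprove (b), with explicit bounds independent of $f$, by combining the trace map with Fujita's vanishing theorem in the manner of Kawakami and Totaro \cite{KT}.
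See \cite{MY} for a much more precise result on $\mathbb{P}^n$.
These arguments start from sets already known to be totally periodic, so they leave (a) in place.

Our Section \ref{sec-sat} replaces (a) and (b) together, for singular $X$ as well, and uses only global generation of sheaves.
Periodicity of subvarieties is never needed.
The orbit count in (c) also disappears, since an injective self-map of a finite set is a permutation.

Several ingredients are borrowed.
The compatibility of the trace with ideal sheaves is used in \cite[Lemma 2.1]{CL} for flat maps.
That a trace-like operator lowers degrees is familiar for the Frobenius map, from Anderson \cite{An} and from the work on $F$-jumping numbers in \cite{BMS} and \cite{BSTZ}, where it also serves to turn chains of ideals into chains of vector spaces.
Proposition \ref{prop-finite} is thus an analogue of the finiteness of compatibly Frobenius split subvarieties (\cite{KuM}, \cite{Sch}).
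In Section \ref{sec-mmp}, the intersection polynomial comes from \cite[Lemma 6.2]{MZ18} and \cite[Lemma 4.4]{MZ20}, the Stein factorization from \cite[Lemma 4.2]{MZ20}, and the lifting to a flip from \cite[Lemma 3.6]{Zh}.
Each of these is proved below in the form we need.

\section{Preliminaries}

{\bf Terminology and notation.}
Varieties and curves are irreducible and reduced.
Let $X$ be a projective variety.
For a closed subset $A\subseteq X$, we write $\II_A$ for its radical ideal sheaf.
We write $\N^1(X)$ and $\N_1(X)$ for the dual finite-dimensional real vector spaces of $\R$-Cartier divisors and of $1$-cycles modulo numerical equivalence $\equiv$, and $\NE(X)\subseteq\N_1(X)$ for the closed cone of curves.

If $\pi:X\to Y$ is a surjective morphism of projective varieties, then each curve of $Y$ is the image of a curve of $X$, so $\pi^*:\N^1(Y)\to\N^1(X)$ is injective.
Hence for $h\in\SEnd(X)$, the map $h^*$ is bijective on $\N^1(X)$ and on its rational classes, and $h_*$ is bijective on $\N_1(X)$.
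In particular, $h$ contracts no curve and so is finite.
Moreover $h_*\NE(X)=\NE(X)$, and so $h^*$ maps the ample cone onto itself by Kleiman's criterion.

\begin{definition}\label{def-equiv}
Let $\phi:X\dashrightarrow Y$ be a dominant rational map of projective varieties.
An element $h\in\SEnd(X)$ {\it descends} to $h_Y\in\SEnd(Y)$ if $\phi\circ h=h_Y\circ\phi$; such an $h_Y$ is unique.
For $G\subseteq\SEnd(X_1)$, a sequence $X_1\dashrightarrow\cdots\dashrightarrow X_r$ of such maps is {\it $G$-equivariant} if every $h=h_1\in G$ descends successively to some $h_j\in\SEnd(X_j)$, for $j=2,\dots,r$.
\end{definition}

\begin{lemma}\label{lem-trace}(cf.~\cite[Lemma 2.1]{CL})
Let $X$ be a normal projective variety, $f\in\SEnd(X)$, $B\subseteq X$ a closed subset and $A=f^{-1}(B)$.
Then the trace of the extension of function fields gives a surjection of $\OO_X$-modules $\Tr:f_*\II_A\to\II_B$.
\end{lemma}

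\begin{proof}
Over an affine open set, $f$ is given by a finite extension $S\subseteq S'$ of normal domains, $B$ by a radical ideal $I\subseteq S$, and $A$ by $J=\sqrt{IS'}$.
Each $s\in J$ is integral over $I$, so the non-leading coefficients of its minimal polynomial over the fraction field of $S$ lie in $\sqrt{I}=I$; see \cite[Lemma 5.14 and Proposition 5.15]{AM}.
Thus $\Tr(J)\subseteq I$.
Conversely, $s=\Tr(s/\deg f)$ for $s\in I$.
\end{proof}

The next criterion is needed only for Theorem \ref{thm-main} (2).

\begin{lemma}\label{lem-crit}(cf.~\cite[Theorem 1.1]{Meng})
Let $X$ be a projective variety, $f\in\SEnd(X)$ and $T:=(f^*|_{\N^1(X)})^{-1}$.
Then $f$ is int-amplified if and only if $T^i\to 0$ as $i\to\infty$.
\end{lemma}

\begin{proof}
Suppose $L$ and $f^*L-L$ are ample.
Then $H:=L-TL$ is ample and $\sum_{i=0}^{m-1}T^iH=L-T^mL$.
So for each curve $C$, the positive numbers $T^iH\cdot C$ have sum at most $L\cdot C$, and tend to $0$.
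Given $D\in\N^1(X)$, choose $b>0$ with $bH\pm D$ ample.
Then $|T^iD\cdot C|\le b\,T^iH\cdot C\to 0$.
Hence $T^i\to 0$.

Conversely, suppose $T^i\to0$, so that all eigenvalues of $T$ have modulus less than $1$.
For ample $H$, the series $\sum_{i\ge1}T^iH$ converges to an ample class $L$ with $f^*L-L=H$.
Now replace $L$ by a nearby rational class and clear denominators.
\end{proof}

\section{Saturated closed subsets}\label{sec-sat}

In this section, $X$ is a normal projective variety with an int-amplified endomorphism $f$.

\begin{definition}
A subset $A\subseteq X$ is {\it saturated} if it is Zariski closed and $f^{-i}(f^i(A))=A$ for all $i\ge0$.
\end{definition}

The condition says that $A$ is a union of fibres of each $f^i$.
So $\emptyset$ and $X$ are saturated, and so are finite unions and intersections of saturated sets.
If $A$ is saturated, then so is $f(A)$: apply the surjective map $f$ to $f^{-(i+1)}(f^{i+1}(A))=A$.

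Fix an ample Cartier divisor $L$ such that $H:=f^*L-L$ is ample.
By the ampleness of $L$ and of $H$, we can choose first an integer $c$ and then an integer $N$ such that:
\begin{itemize}
\item[(i)] $(f_*\OO_X)(cL)$ is globally generated;
\item[(ii)] $(d-c)H-(c+1)L$ is base point free for every $d\ge N$.
\end{itemize}
The key lemma is the following.

\begin{lemma}\label{lem-degree}
Let $A$ be saturated and $d\ge N$.
If $\II_A((d+1)L)$ is globally generated, then so is $\II_{f(A)}(dL)$.
\end{lemma}

\begin{proof}
Put $m:=d-c$. Then
$$mf^*L=(d+1)L+\big(mH-(c+1)L\big).$$
By (ii), there is therefore a surjection $\OO_X^{\oplus e}\to\II_A(mf^*L)$ for some $e$.
Since $f$ is finite, $f_*$ is exact.
So the projection formula and Lemma \ref{lem-trace} give surjections
$$(f_*\OO_X)^{\oplus e}\longrightarrow (f_*\II_A)(mL)\xrightarrow{\ \Tr\ }\II_{f(A)}(mL).$$
Twist by $cL$ and apply (i).
\end{proof}

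\begin{proposition}\label{prop-finite}
$X$ has only finitely many saturated subsets.
\end{proposition}

\begin{proof}
Let $A_0\subsetneq\cdots\subsetneq A_r$ be a chain of saturated sets.
Choose $i\ge0$ such that all the sheaves $\II_{A_j}((N+i)L)$ are globally generated.
Applying Lemma \ref{lem-degree} $i$ times, we see that all the $\II_{f^i(A_j)}(NL)$ are globally generated.
So the subspace
$$V_j:=H^0\big(X,\II_{f^i(A_j)}(NL)\big)\subseteq H^0(X,NL)$$
has common zero locus $f^i(A_j)$, and hence determines $A_j=f^{-i}(f^i(A_j))$.
Thus $V_0\supsetneq\cdots\supsetneq V_r$, and $r\le h^0(X,NL)$.

We may therefore take a chain $\emptyset=A_0\subsetneq\cdots\subsetneq A_r=X$ of maximal length.
Let $A$ be any saturated set.
Then $A_{j-1}\cup(A\cap A_j)$ is saturated, so it equals $A_{j-1}$ or $A_j$.
Hence $A$ is a union of some of the $r$ sets $A_j\setminus A_{j-1}$, which leaves at most $2^r$ possibilities.
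\end{proof}

Our source of saturated sets is the next lemma.

\begin{lemma}\label{lem-exc}
Let $\pi:X\to Y$ be a morphism to a projective variety, and $E$ the union of the curves contracted by $\pi$.
Then $E$ is saturated, and $\dim\pi(F)<\dim F$ for every irreducible component $F$ of $E$.
\end{lemma}

\begin{proof}
The set $E$ consists of the points which are not isolated in their fibre of $\pi$.
So it is closed, by the semicontinuity of fibre dimension.
A general point of $F$ lies on no other component of $E$, so a contracted curve through it lies in $F$.
Thus $\dim\pi(F)<\dim F$.

Let $g:=f^i$ and suppose $g(x')=g(x)$, where $x$ lies on a contracted curve $C$.
Since $X$ is normal, the going-down theorem \cite[Theorem 5.16]{AM} gives a curve $C'$ through $x'$ with $g(C')=g(C)$.
Since $g_*$ is injective on $\N_1(X)$, the classes of $C'$ and $C$ are proportional.
So $C'$ has degree zero against the pullback of an ample divisor on $Y$.
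Hence $C'$ is contracted and $x'\in E$.
\end{proof}

\begin{remark}
The map $A\mapsto f(A)$ is injective on saturated sets, so it permutes them by Proposition \ref{prop-finite}.
Hence the saturated sets are exactly the totally periodic closed sets, and we recover (a) and (b) of the introduction.
The same holds for non-normal $X$, since the inverse image of a saturated set in the normalization is saturated.
We will not use this.
\end{remark}

\section{Equivariant MMP and proof of Theorem \ref{thm-main}}\label{sec-mmp}

The two parts of Theorem \ref{thm-main} are contained in Theorems \ref{thm-rays} and \ref{thm-mmp} below.

\begin{definition}\label{def-contr}(cf.~\cite[Definition 4.1]{MZ20})
Let $X$ be a projective variety and $R$ an extremal ray of $\NE(X)$ spanned by the class of a curve.
A {\it contraction} of $R$ is a surjective morphism $\pi:X\to Y$ of projective varieties such that:
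\begin{itemize}
\item[(1)] $\pi_*\OO_X=\OO_Y$;
\item[(2)] the curves contracted by $\pi$ are exactly those with class in $R$;
\item[(3)] the $\Q$-Cartier divisors $D$ with $D\cdot R=0$ are exactly those numerically equivalent to the pullback of a $\Q$-Cartier divisor on $Y$.
\end{itemize}
We call $R$ {\it contractible} if it has a contraction, and write $\mathcal{R}(X)$ for the set of such rays.
\end{definition}

\begin{theorem}\label{thm-rays}
Let $X$ be a projective variety with an int-amplified endomorphism $f$. Then the following hold.
\begin{itemize}
\item[(1)] The set $\mathcal{R}(X)$ is finite.
\item[(2)] For each $h\in\SEnd(X)$, the map $h_*$ permutes $\mathcal{R}(X)$.
So $h\mapsto h_*$ is a homomorphism from $\SEnd(X)$ to the finite symmetric group $\Sym(\mathcal{R}(X))$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\nu:X'\to X$ be the normalization.
Then $f$ lifts to $X'$, and the lift is int-amplified because $\nu^*$ preserves ampleness.
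By Proposition \ref{prop-finite}, the irreducible components of the saturated subsets of $X'$ form a finite set $\mathcal{F}$.
Define a polynomial function on $\N^1(X)$ by
$$P(D):=\prod_{F\in\mathcal{F}}\big((\nu^*D)^{\dim F}\cdot F\big).$$
It is non-zero, being positive on ample classes.

Let $R=\R_{\ge0}[C]\in\mathcal{R}(X)$, with contraction $\pi:X\to Y$.
Since $\pi\circ\nu$ contracts a curve, Lemma \ref{lem-exc} gives some $F\in\mathcal{F}$ with $\dim\pi(\nu(F))<\dim F$.
By the projection formula, the factor of $P$ indexed by $F$ vanishes on $\pi^*\N^1(Y)$.
By Definition \ref{def-contr} (3), this subspace is the rational hyperplane $\{D\mid D\cdot C=0\}$.
So the linear form $D\mapsto D\cdot C$ divides $P$.
These forms are positive on ample classes, so distinct rays give non-proportional forms.
Hence $\sharp\mathcal{R}(X)\le\deg P$, which proves (1).

For (2), keep $R$ and $\pi$ as above and put $R':=(h_*)^{-1}(R)$.
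This is an extremal ray, spanned by any curve mapping onto $C$.
Let $\pi\circ h=\tau\circ\pi'$ be the Stein factorization, with $\tau$ finite.
A curve is contracted by $\pi'$ exactly when its image under $h$ is contracted by $\pi$, that is, when its class lies in $R'$.
In particular, pullbacks by $\pi'$ are trivial on $R'$.
Conversely, let $D'$ be $\Q$-Cartier with $D'\cdot R'=0$, and write $D'\equiv h^*D$ with $D$ a $\Q$-Cartier divisor.
Then $D\cdot R=0$, so $D\equiv\pi^*D_Y$ for a $\Q$-Cartier $D_Y$, and $D'\equiv\pi'^*(\tau^*D_Y)$.
Thus $\pi'$ is a contraction of $R'$.
So $(h_*)^{-1}$ maps the finite set $\mathcal{R}(X)$ injectively into itself, and therefore permutes it.
\end{proof}

We now recall the steps of MMP.
Let $X$ be an lc projective variety and $R$ a $K_X$-negative extremal ray.
The cone and contraction theorem \cite[Theorem 1.1]{Fu} says that $R$ is spanned by a curve and has a contraction $\pi:X\to Y$, with $Y$ normal, such that every Cartier divisor $D$ with $D\cdot R=0$ is {\it linearly} equivalent to the pullback of a Cartier divisor on $Y$.
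In the divisorial and Fano cases, the step is $\pi$ itself, and we put $X^+:=Y$.
In the remaining case $\pi$ is {\it small}, i.e., it is birational and contracts no divisor.
The step is then the flip $(\pi^+)^{-1}\circ\pi:X\dashrightarrow X^+$, where $\pi^+:X^+\to Y$ is a small morphism from a normal projective variety, and $K_{X^+}$ is $\Q$-Cartier and $\pi^+$-ample.

As in \cite{MZ20}, the lc condition is part of the definition of a step.
(It is automatic for the variety $X$ of Theorem \ref{thm-main} (2) by \cite[Theorem 1.6]{Meng}, but we do not need this.)

If $p:W\to Y$ is a small morphism of normal projective varieties and $D$ is a $p$-ample Cartier divisor, then $p_*\OO_W(mD)=\OO_Y(m\,p_*D)$ for all $m$, and hence
\begin{equation}\label{eq-proj}
W\cong\Proj_Y\bigoplus_{m\ge0}\OO_Y(m\,p_*D);
\end{equation}
see \cite[Lemma 6.2]{KM}.
So the Weil divisor $p_*D$ determines $p$.

\begin{lemma}\label{lem-step}(cf.~\cite[Lemma 3.6]{Zh})
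Let $X\dashrightarrow X^+$ be the step of MMP attached to a ray $R$, and let $h\in\SEnd(X)$ satisfy $h_*(R)=R$.
Then $h$ descends to some $h^+\in\SEnd(X^+)$.
If $h$ is int-amplified, then so is $h^+$.
\end{lemma}

\begin{proof}
Let $\pi:X\to Y$ be the contraction of $R$.
The morphism $\pi\circ h$ contracts all curves with class in $R$, so it is constant on the (connected) fibres of $\pi$.
Since $\pi_*\OO_X=\OO_Y$, the rigidity lemma \cite[Lemma 1.15]{De} gives $h_Y\in\SEnd(Y)$ with $\pi\circ h=h_Y\circ\pi$.
The injection $\pi^*:\N^1(Y)\to\N^1(X)$ intertwines $h_Y^*$ and $h^*$.
So by Lemma \ref{lem-crit}, $h_Y$ is int-amplified if $h$ is.
This settles the divisorial and Fano cases.

Suppose the step is a flip.
Choose $K_X$, $K_Y$ and $K_{X^+}$ to be strict transforms of each other.
Both $h^*K_X$ and $K_X$ are negative on $R$, so the contraction theorem gives
$$h^*K_X\sim_{\Q}aK_X+\pi^*B$$
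for a rational number $a>0$ and a $\Q$-Cartier divisor $B$ on $Y$.
Let $D$ be the strict transform of $h^*K_X$ on $X^+$.
Then
\begin{equation}\label{eq-D}
D\sim_{\Q}aK_{X^+}+(\pi^+)^*B,
\end{equation}
so $D$ is $\Q$-Cartier and $\pi^+$-ample.

Form the fibre product of $h_Y:Y\to Y$ and $\pi^+:X^+\to Y$, and let $W$ be the normalization of its unique component dominating $Y$.
We obtain a birational morphism $p:W\to Y$ and a finite surjective morphism $u:W\to X^+$ with $h_Y\circ p=\pi^+\circ u$.
The divisor $u^*K_{X^+}$ is $p$-ample, since relative ampleness is preserved by base change and by finite pullback.
The morphism $p$ is small, since $\pi^+\circ u$ contracts no divisor.
Away from closed subsets of codimension at least $2$, the small morphisms $\pi$, $\pi^+$ and $p$ identify both $u$ and $h$ with $h_Y$.
Hence
$$p_*(u^*K_{X^+})=\pi_*(h^*K_X)=\pi^+_*D.$$
By \eqref{eq-proj}, applied to a common Cartier multiple of $u^*K_{X^+}$ and $D$, we may identify $p:W\to Y$ with $\pi^+:X^+\to Y$.
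Then $u$ becomes an element $h^+\in\SEnd(X^+)$ with $\pi^+\circ h^+=h_Y\circ\pi^+$ and $(h^+)^*K_{X^+}=D$.
In particular, $h$ descends to $h^+$.

Finally, let $h$ be int-amplified.
Since $h^*$ acts on the line $\N^1(X)/\pi^*\N^1(Y)$ as multiplication by $a$, Lemma \ref{lem-crit} shows that $a>1$.
Take an ample $L_Y$ on $Y$ with $H_Y:=h_Y^*L_Y-L_Y$ ample, and put $L^+:=K_{X^+}+m(\pi^+)^*L_Y$.
By \eqref{eq-D},
$$(h^+)^*L^+-L^+\sim_{\Q}(a-1)K_{X^+}+(\pi^+)^*(B+mH_Y).$$
As $K_{X^+}$ is $\pi^+$-ample, both this divisor and $L^+$ are ample for $m\gg0$.
So $h^+$ is int-amplified.
\end{proof}

\begin{theorem}\label{thm-mmp}
Let $X$ be a normal projective variety with an int-amplified endomorphism $f$, and let $X=X_1\dashrightarrow\cdots\dashrightarrow X_r$ be a sequence of steps of MMP.
Then there is a finite-index submonoid $G\le\SEnd(X)$ for which the sequence is $G$-equivariant.
\end{theorem}

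\begin{proof}
We construct, by induction on $j$, a finite-index submonoid $G_j$ such that $X_1\dashrightarrow\cdots\dashrightarrow X_j$ is $G_j$-equivariant and some $g\in G_j$ descends to an int-amplified $g_j\in\SEnd(X_j)$.
For $j=1$, take $G_1=\SEnd(X)$ and $g=f$.

Suppose $G_j$ and $g$ are given, with $j<r$.
Theorem \ref{thm-rays} applies to $X_j$, so
$$G_j\longrightarrow\Sym(\mathcal{R}(X_j)),\qquad h\longmapsto (h_j)_*$$
is a homomorphism to a finite group.
Let $G_{j+1}$ be its kernel.
It has finite index and contains $g^s$ for some $s>0$, and $g_j^s$ is int-amplified by Lemma \ref{lem-crit}.
The ray of the step $X_j\dashrightarrow X_{j+1}$ belongs to $\mathcal{R}(X_j)$, so it is fixed by $G_{j+1}$.
By Lemma \ref{lem-step}, every element of $G_{j+1}$ descends to $X_{j+1}$, and $g^s$ descends to an int-amplified endomorphism.
This completes the induction, and we take $G:=G_r$.
\end{proof}

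\end{document}
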